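# A short proof of the Gibbs variational principle for the Asakura–Oosawa model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel, Köppl, Steenbeck and Zass proved the Gibbs variational principle for hard spheres with unbounded random radii and an area interaction, assuming a super-exponential moment of the radii. We give a short, self-contained proof that works for every radius distribution. The infinite range of the interaction is handled by one first-moment estimate. The DLR equations for minimizers follow from a Hoeffding bound on a grid.

## 1. Introduction

### Previous results

The variational principle says that the stationary Gibbs measures are exactly the minimizers of the free energy density. For lattice systems it is classical [LR, P, G3]. In the continuum it was proved by Georgii for superstable pair potentials [G1, G2], by Dereudre and Georgii for Delaunay interactions [DG], and by Dereudre for finite-range interactions [D].

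The Asakura–Oosawa model with unbounded radii has an infinite-range multibody interaction, which these results do not cover. Its variational principle is the main theorem of Jahnel, Köppl, Steenbeck and Zass [JKSZ, Theorem 3.1]. They assume that the radius distribution $\mathfrak R$ satisfies
$$\int e^{R^{d+\delta}}\,\mathfrak R(dR)<\infty\quad\text{for some }\delta>0,$$
and remark that this may not be optimal. Under this assumption, existence of Gibbs measures also follows from [RZ]. I know of no other proof of their theorem.

### What is new

We prove all three parts of that theorem by a simpler argument, with no assumption on $\mathfrak R$.

| Step | In [JKSZ] | Here |
|---|---|---|
| Infinite range | Tempered configurations and tail estimates | One first-moment estimate (Lemma 1) |
| Energy density and semicontinuity | Inclusion–exclusion, Palm representation, geometric screening | The energy density is a coverage probability |
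| Pressure and attainment | Large deviations and entropy compactness from [GZ], ergodic approximation, three types of boundary condition | Consequences of Proposition 3 and of one Gibbs measure, obtained by weak compactness in $L^2$ |
| Minimizers are Gibbs | Entropy increments, comparison of densities, truncation in total variation | A Hoeffding bound (Proposition 6) |

The main observation is that if we resample only particles of bounded radius, then distant regions are exactly conditionally independent, however large the other particles are. This also gives a quantitative result: the excess free energy bounds the squared error in these restricted DLR equations.

Even the short finite-range proof in [D] assumes the existence of the energy density, and quotes both the existence of Gibbs measures and Georgii's entropy-increment lemma. We quote no result from the theory of Gibbs measures.

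### Borrowed ideas

Proposition 3 follows the classical scheme of convexity and an empty boundary layer, as in [D, JKSZ], except that our layer is adapted to the boundary condition. That a boundary estimate in mean suffices there is also stressed in [CL]. Constructing Gibbs measures from uniform bounds on local densities goes back to Ruelle [R]; see [Bet] for general state spaces and particle processes. Conditional independence on a sparse grid is Besag's coding idea [Bes], and the exponential bound is Hoeffding's [H]. Concentration bounds are used to bound relative entropy densities from below in [CR].

## 2. Setting and theorem

Fix $d\ge1$, numbers $r,z,\beta>0$, and any probability measure $\mathfrak R$ on $[0,\infty)$. Let $B(x,R)$ be the closed ball, $v=|B(0,1)|$, and $\Lambda_n=[-n/2,n/2)^d$. All sets and functions are taken to be measurable, and $P[f]$ denotes expectation.

**Configurations.** A *particle* is a point $(x,R)$ of $E=\mathbb R^d\times[0,\infty)$. Its *core* is $B(x,R)$ and its *halo* is $B(x,R+r)$. Two distinct particles *overlap* if their cores meet.

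Let $\Omega$ be the space of sets $\omega\subset E$ with finitely many particles centred in each bounded set, with the usual σ-algebra. Write $\omega_D=\omega\cap D$. In subscripts, a set $\Lambda\subset\mathbb R^d$ stands for $\Lambda\times[0,\infty)$. Translations act on centres, and $\theta_y\omega=\omega-y$. A function is *local* if it depends only on $\omega_\Lambda$ for some bounded $\Lambda\subset\mathbb R^d$.

**Energy.** Let $U(\omega)$ be the union of the halos of $\omega$. For a finite configuration $\eta$ disjoint from $\zeta$, put
$$
H(\eta\mid\zeta)=\begin{cases}\infty&\text{if a particle of $\eta$ overlaps another particle of $\eta\cup\zeta$,}\\ |U(\eta)\setminus U(\zeta)|&\text{otherwise.}\end{cases}
$$
The energy $H(\eta)=H(\eta\mid\emptyset)$ is increasing in $\eta$. For finite $\zeta$ we have $H(\eta\cup\zeta)=H(\zeta)+H(\eta\mid\zeta)$.

**Gibbs measures.** Let $\mu=z\,dx\otimes\mathfrak R$. A *region* is a set $D\subset E$ whose centres form a bounded set. Let $\pi_D$ be the law of the Poisson process on $D$ with intensity $\mu$. Define the probability kernel
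$$
\gamma_Df(\omega)=\frac1{Z_D(\omega)}\int f(\eta\cup\omega_{D^c})\,e^{-\beta H(\eta\mid\omega_{D^c})}\,\pi_D(d\eta),\tag{1}
$$
where $Z_D(\omega)$ is the normalizing constant. The contribution of $\eta=\emptyset$ and the bound $H\ge0$ give
$$e^{-\mu(D)}\le Z_D(\omega)\le1.$$
A probability measure $P$ on $\Omega$ is *Gibbs* if it satisfies the DLR equations $P\gamma_L=P$ for all bounded $L\subset\mathbb R^d$.

Put $\pi_n=\pi_{\Lambda_n}$, $Z_n=\pi_n[e^{-\beta H}]$ and $G_n=Z_n^{-1}e^{-\beta H}\pi_n$. The additivity of $H$ above and the independence of a Poisson process on disjoint sets give
$$
G_n\gamma_D=G_n\qquad\text{for every }D\subset\Lambda_n\times[0,\infty).\tag{2}
$$

**Free energy.** Let $\mathcal P_\Theta$ be the set of stationary probability measures $P$ with
$$P\Big[\sum_{(x,R)\in\omega_{\Lambda_1}}(1+R^d)\Big]<\infty.$$
Equivalently, $P$ is stationary and has intensity measure $dx\otimes\rho$ with $\int(1+R^d)\,\rho(dR)<\infty$.

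The *local topology* is generated by the maps $P\mapsto P[f]$ with $f$ bounded and local. The topology $\tau_{\mathcal L}$ of [JKSZ] also admits certain unbounded local $f$, so it is finer.

Let $P_n$ be the law of $\omega_{\Lambda_n}$ under $P$, and let $\operatorname{Ent}$ denote relative entropy. The specific entropy, energy density and pressure are
$$
I(P)=\lim_n\frac{\operatorname{Ent}(P_n\mid\pi_n)}{n^d},\qquad H(P)=\lim_n\frac{P_n[H]}{n^d},\qquad \psi=\lim_n\frac{\log Z_n}{n^d}.
$$

> **Theorem.** For every radius distribution $\mathfrak R$:
>
> (i) The functional $F=I+\beta H:\mathcal P_\Theta\to[0,\infty]$ is well defined. It is lower semicontinuous for the local topology, and hence for $\tau_{\mathcal L}$.
>
> (ii) The pressure $\psi$ exists and is finite. The infimum of $F$ on $\mathcal P_\Theta$ is attained and equals $-\psi$.
>
> (iii) A measure $P\in\mathcal P_\Theta$ minimizes $F$ if and only if it is Gibbs.

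Besides basic measure theory and weak compactness in Hilbert space, we use the Donsker–Varadhan formula [DE, Lemma 1.4.3]. For probability measures $Q,Q'$ on a standard Borel space,
$$
\operatorname{Ent}(Q\mid Q')=\sup_{\varphi\text{ bounded}}\big(Q[\varphi]-\log Q'[e^\varphi]\big).\tag{3}
$$
In particular, the relative entropy of a mixture is at most the average of the relative entropies.

Put $F_n(P)=\operatorname{Ent}(P_n\mid\pi_n)+\beta P_n[H]$. Apply (3) with the test function $\varphi-\beta\min(H,M)$ and let $M\to\infty$. This gives, for every bounded $\varphi$,
$$
P_n[\varphi]\le F_n(P)+\log Z_n+\log G_n[e^\varphi].\tag{4}
$$

## 3. The boundary estimate and part (i)

For $s\ge0$, define the *window*
$$W_s=\{(x,R):|x|\le R+r+s\}.$$
Thus $W_s+y$ consists of the particles whose halos meet $B(y,s)$.

Let $S_{n,s}(\omega)$ be the set of $y\in\mathbb R^d$ that see a particle across the boundary of $\Lambda_n$. Precisely, $y\in S_{n,s}(\omega)$ if there is $(x,R)\in\omega\cap(W_s+y)$ such that exactly one of $x,y$ lies in $\Lambda_n$.

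We also write
$$\varepsilon_n(u)=n^{-d}\,|\Lambda_n\triangle(\Lambda_n-u)|.$$
Then $\varepsilon_n\le2$, and $\varepsilon_n(u)\to0$ for each $u\in\mathbb R^d$.

**Lemma 1.** *If $P\in\mathcal P_\Theta$ and $s\ge0$, then $P[|S_{n,s}|]=o(n^d)$.*

*Proof.* Writing $y=x+u$, we have
$$
|S_{n,s}(\omega)|\le\sum_{(x,R)\in\omega}\int_{|u|\le R+r+s}|1_{\Lambda_n}(x)-1_{\Lambda_n}(x+u)|\,du.
$$
Taking expectations gives
$$
n^{-d}P[|S_{n,s}|]\le\int\rho(dR)\int_{|u|\le R+r+s}\varepsilon_n(u)\,du.
$$
Since $\int(R+r+s)^d\rho(dR)<\infty$, this tends to $0$ by dominated convergence. ∎

Call $P$ *hard-core* if almost surely no two particles overlap.

**Proposition 2.** *Part (i) holds. Moreover, $H(P)=P(0\in U(\omega))$ if $P$ is hard-core, and $H(P)=\infty$ otherwise.*

*Proof. Energy.* If $P$ is not hard-core, then $P_n[H]=\infty$ for all large $n$. If $P$ is hard-core, then $P_n[H]=P[|U(\omega_{\Lambda_n})|]$. The sets $U(\omega_{\Lambda_n})$ and $U(\omega)\cap\Lambda_n$ agree outside $S_{n,0}$. By stationarity, the second has mean volume $n^dP(0\in U(\omega))$. Lemma 1 now gives the formula for $H(P)$.

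In both cases,
$$
H(P)=\sup_n\Big(P\big(0\in U(\omega_{\Lambda_n})\big)+n\,P\big(\omega_{\Lambda_n}\text{ contains an overlap}\big)\Big).
$$
So $H$ is a supremum of continuous functions, and is lower semicontinuous.

*Entropy.* We recall the standard argument. Place $\lfloor n/k\rfloor^d$ disjoint translates of $\Lambda_k$ in $\Lambda_n$. In (3), use the sum of the corresponding translates of a bounded function of $\omega_{\Lambda_k}$, and optimize over that function. Stationarity and Poisson independence give
$$\operatorname{Ent}(P_n\mid\pi_n)\ge\lfloor n/k\rfloor^d\operatorname{Ent}(P_k\mid\pi_k).$$
Hence $I(P)$ exists and equals $\sup_kk^{-d}\operatorname{Ent}(P_k\mid\pi_k)$. By (3), this too is a supremum of continuous functions of $P$. ∎

## 4. Gibbs measures are minimizers

**Proposition 3.** *Suppose $P\in\mathcal P_\Theta$ is Gibbs. Then $\psi$ exists, and $F(P)=-\psi\le F(Q)$ for all $Q\in\mathcal P_\Theta$.*

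*Proof.* Taking $\varphi=0$ in (4) gives
$$\liminf_n n^{-d}\log Z_n\ge-F(Q)$$
for every $Q\in\mathcal P_\Theta$, including $Q=P$. It therefore suffices to prove
$$
\limsup_n n^{-d}\log Z_n\le-F(P).\tag{5}
$$

Write $\Lambda=\Lambda_n$. By the DLR equations, $P$ is hard-core, and $P_n$ is the average over $P(d\omega)$ of the laws
$$Z_\Lambda(\omega)^{-1}e^{-\beta H(\eta\mid\omega_{\Lambda^c})}\,\pi_n(d\eta).$$
Convexity of relative entropy, followed by the DLR equation once more, gives
$$
\operatorname{Ent}(P_n\mid\pi_n)+\beta P[H(\omega_\Lambda\mid\omega_{\Lambda^c})]\le-P[\log Z_\Lambda(\omega)].\tag{6}
$$

A point of $U(\omega)\cap\Lambda$ outside $S_{n,0}$ lies in $U(\omega_\Lambda)\setminus U(\omega_{\Lambda^c})$. By Lemma 1 and Proposition 2,
$$
P[H(\omega_\Lambda\mid\omega_{\Lambda^c})]\ge n^dH(P)-o(n^d).\tag{7}
$$

To bound $Z_\Lambda(\omega)$, consider the region
$$A=A(\omega)=\{(y,R):y\in\Lambda\cap S_{n,R}(\omega)\}.$$
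A particle centred in $\Lambda$ and not in $A$ overlaps no particle of $\omega_{\Lambda^c}$. Hence $H(\eta\mid\omega_{\Lambda^c})\le H(\eta)$ for every configuration $\eta$ in $\Lambda$ with $\eta_A=\emptyset$. Poisson independence and the monotonicity of $H$ give
$$
\begin{aligned}
Z_\Lambda(\omega)&\ge\int1_{\{\eta_A=\emptyset\}}\,e^{-\beta H(\eta)}\,\pi_n(d\eta)\\
&=e^{-\mu(A)}\int e^{-\beta H(\eta\setminus A)}\,\pi_n(d\eta)\ \ge\ e^{-\mu(A)}Z_n.
\end{aligned}\tag{8}
$$
Finally,
$$
n^{-d}P[\mu(A)]=z\int n^{-d}P\big[|\Lambda_n\cap S_{n,R}|\big]\,\mathfrak R(dR)\longrightarrow0,
$$
because the integrand is at most $1$ and tends to $0$ for each $R$ by Lemma 1. Inserting (7) and (8) into (6) and dividing by $n^d$ proves (5). ∎

## 5. Resampling only small particles

Take an integer $k\ge1$, a set $L\subset B(0,k)$, and a function $f:\Omega\to[0,1]$ depending only on $\omega_{B(0,k)}$. Put
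$$
D=L\times[0,k],\qquad h=f-\gamma_Df,\qquad h_y=h\circ\theta_y.
$$
We call any such $h$ a *defect*. To it we attach the numbers
$$s=2k+r,\qquad \ell=\lfloor2s\rfloor+1.$$

**Lemma 4.**

(a) *We have $|h_y|\le1$ and $\gamma_{D+y}h_y=0$. If $n>\ell$ and $y\in\Lambda_{n-\ell}$, then $G_n\gamma_{D+y}=G_n$.*

(b) *The function $h_y$ depends only on the particles in $W_s+y$. This set is disjoint from $D+y'$ whenever $|y-y'|\ge\ell$.*

(c) *If $P[h]=0$ for every defect $h$, then $P$ is Gibbs.*

*Proof.* (a) The function $\gamma_Df$ takes values in $[0,1]$ and does not depend on $\omega_D$. So $|h|\le1$ and $\gamma_Dh=0$, and we translate by $y$. The last claim follows from (2), since $\ell>2k$.

(b) We may take $y=0$. The halo of every particle in $D$ lies in $B(0,s)$, while the halo of a particle outside $W_s$ misses $B(0,s)$. So particles outside $W_s$ affect neither $f$ nor the energy in (1).

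For the second claim, a particle of $W_s$ with radius at most $k$ has $|x|\le k+r+s=2s-k$. A particle of $D+y'$ has radius at most $k$ and $|x|\ge\ell-k>2s-k$.

(c) Fix a bounded $L$ and a local $f$ with values in $[0,1]$. By hypothesis, $P[f]=P[\gamma_{L\times[0,k]}f]$ for all large $k$.

Fix $\omega$. Once $k$ exceeds all radii in $\omega_L$, the measure $\gamma_{L\times[0,k]}(\omega,\cdot)$ equals $\gamma_L(\omega,\cdot)$ conditioned on all radii in $L$ being at most $k$. These events increase to $\Omega$, so $\gamma_{L\times[0,k]}f(\omega)\to\gamma_Lf(\omega)$.

Bounded convergence gives $P[f]=P[\gamma_Lf]$. Local functions determine a probability measure on $\Omega$, so $P=P\gamma_L$. ∎

## 6. Existence

**Proposition 5.** *There is a Gibbs measure in $\mathcal P_\Theta$.*

*Proof.* We take a limit point of the averaged measures
$$Q_n[g]=n^{-d}\int_{\Lambda_n}G_n[g\circ\theta_y]\,dy.$$

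*A uniform bound.* Suppose $H(\eta\mid\zeta)<\infty$. Then the balls $B(x,R-r)$, for $(x,R)\in\eta$ with $R\ge r$, are pairwise disjoint and lie in $U(\eta)\setminus U(\zeta)$. So in all cases
$$
e^{-\beta H(\eta\mid\zeta)}\le\prod_{(x,R)\in\eta}w(R),\qquad\text{where } w(R)=e^{-\beta v(R-r)_+^d}.\tag{9}
$$
Let $\nu=w(R)\,\mu$. Since $(1+R^d)w(R)$ is bounded, every window has finite $\nu$-measure.

For $W\subset E$ with $\nu(W)<\infty$, define a finite measure on the finite subsets of $W$ by
$$
\lambda_W[g]=\sum_{j\ge0}\frac1{j!}\int_{W^j}g(\{p_1,\dots,p_j\})\,\nu(dp_1)\cdots\nu(dp_j).
$$
This is $e^{\nu(W)}$ times the Poisson law on $W$ with intensity $\nu$, and it increases with $W$. For any region $D$, the bounds (9) and $Z_D\ge e^{-\mu(D)}$ show that the law of $\eta$ in (1) is at most
$$e^{\mu(D)}\prod_{(x,R)\in\eta}w(R)\;\pi_D(d\eta)=\lambda_D(d\eta).$$

Now apply (2) with $D=W\cap(\Lambda_n\times[0,\infty))$. It shows that the law of $\omega_W$ under $G_n$ is at most $\lambda_D\le\lambda_W$. Use this for $W=W_s+y$ and average over $y$. Since $\nu$ is translation invariant,
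$$
\text{the law of $\omega_{W_s}$ under $Q_n$ is at most $\lambda_{W_s}$, for all $n$ and $s$.}\tag{10}
$$

*The limit.* By (10), these laws have densities with values in $[0,1]$, which form a bounded sequence in $L^2(\lambda_{W_s})$. By weak compactness and a diagonal argument, along a subsequence they converge weakly for every $s\in\mathbb N$.

The limits define consistent probability laws on the standard Borel spaces of finite subsets of $W_s$. Every region lies in some $W_s$, so Kolmogorov's extension theorem gives a probability measure $P$ on $\Omega$ with these marginals. It satisfies the bound (10), and along the subsequence
$$
Q_n[g]\to P[g]\quad\text{for every bounded $g$ depending only on some $\omega_{W_s}$.}\tag{11}
$$

*Its properties.* The class of functions in (11) is translation invariant and contains all bounded local functions. Since
$$|Q_n[g\circ\theta_u]-Q_n[g]|\le\|g\|_\infty\,\varepsilon_n(u),$$
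the measure $P$ is stationary.

Choose $s\in\mathbb N$ with $\Lambda_1\subset B(0,s)$. Then (10) gives
$$
P\Big[\sum_{(x,R)\in\omega_{\Lambda_1}}(1+R^d)\Big]\le e^{\nu(W_s)}\,z\int(1+R^d)\,w(R)\,\mathfrak R(dR)<\infty.
$$
Thus $P\in\mathcal P_\Theta$.

Finally, let $h$ be a defect. By Lemma 4(a), $G_n[h_y]=0$ for $y\in\Lambda_{n-\ell}$, so $Q_n[h]\to0$. By Lemma 4(b) and (11), $P[h]=0$. By Lemma 4(c), $P$ is Gibbs. ∎

Propositions 3 and 5 together show that $\psi$ exists.

## 7. Minimizers are Gibbs

**Proposition 6.** *For every $P\in\mathcal P_\Theta$ with $F(P)<\infty$ and every defect $h$,*
$$P[h]^2\le2\ell^d\,\big(F(P)+\psi\big).$$

*Proof.* Fix $t\in\mathbb R$ and let $n=(m+1)\ell$ with $m\in\mathbb N$. For $u\in\Lambda_\ell$, the grid
$$Y_u=(u+\ell\mathbb Z^d)\cap\Lambda_{n-\ell}$$
has exactly $m^d$ points.

By convexity, $e^{ta}\le\cosh t+a\sinh t$ for $|a|\le1$. Lemma 4(a) therefore gives
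$$\gamma_{D+y}\,e^{th_y}\le\cosh t\le e^{t^2/2}.$$
Let $y\in Y\subset Y_u$. By Lemma 4(b), the functions $h_{y'}$ with $y'\in Y\setminus\{y\}$ do not depend on the particles in $D+y$. Since $G_n\gamma_{D+y}=G_n$,
$$
G_n\Big[\prod_{y'\in Y}e^{th_{y'}}\Big]
=G_n\Big[\big(\gamma_{D+y}e^{th_y}\big)\prod_{y'\in Y\setminus\{y\}}e^{th_{y'}}\Big]
\le e^{t^2/2}\,G_n\Big[\prod_{y'\in Y\setminus\{y\}}e^{th_{y'}}\Big].
$$
Removing the points one at a time shows that $\varphi=t\sum_{y\in Y_u}h_y$ satisfies $\log G_n[e^\varphi]\le m^dt^2/2$.

Insert this $\varphi$ into (4) and integrate over $u\in\Lambda_\ell$. Since $m\ell\le n$, we obtain
$$
t\int_{\Lambda_{n-\ell}}P[h_y(\omega_{\Lambda_n})]\,dy\le\ell^d\big(F_n(P)+\log Z_n\big)+\frac{n^dt^2}2.\tag{12}
$$

If $y\in\Lambda_n\setminus S_{n,s}(\omega)$, then every particle of $\omega$ in $W_s+y$ is centred in $\Lambda_n$. So $h_y(\omega_{\Lambda_n})=h_y(\omega)$ by Lemma 4(b). Also $P[h_y]=P[h]$ by stationarity. Hence the integral in (12) differs from $(n-\ell)^dP[h]$ by at most $2P[|S_{n,s}|]$, which is $o(n^d)$ by Lemma 1.

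Divide (12) by $n^d$ and let $m\to\infty$. This gives
$$tP[h]\le\ell^d\big(F(P)+\psi\big)+t^2/2.$$
Now take $t=P[h]$. ∎

**Proof of the Theorem.** Part (i) is Proposition 2.

By Proposition 5 there is a Gibbs measure in $\mathcal P_\Theta$. By Proposition 3, $\psi$ exists and every such measure minimizes $F$, with value $-\psi$. Since $e^{-zn^d}\le Z_n\le1$, we have $\psi\in[-z,0]$. This proves (ii) and one direction of (iii).

Conversely, let $P$ minimize $F$, so that $F(P)+\psi=0$. By Proposition 6, $P[h]=0$ for every defect $h$. By Lemma 4(c), $P$ is Gibbs. ∎

**Remark (all stationary measures).** It is remarked in [JKSZ] that $\mathcal P_\Theta$ can be replaced by the set of all stationary probability measures. Our proof gives this too, with the local topology. The moment condition on $P$ was used only in Lemma 1, and that lemma was applied only to hard-core $P$.

For stationary hard-core $P$, Lemma 1 needs no moment condition. Particles with $R\le1$ contribute to $S_{n,s}$ only points within distance $1+r+s$ of $\partial\Lambda_n$, a set of volume $o(n^d)$. For the other particles, disjointness of the cores gives
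$$v\int_{R>1}R^d\,\rho(dR)=P(0\text{ lies in a core of radius}>1)\le1,$$
so the proof of Lemma 1 applies to them unchanged.
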